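\documentclass[11pt,reqno]{amsart}

\usepackage{mathtools,amssymb}
\usepackage{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\rrr}{{\underline{r}}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\PPC}{\mathcal{P}_{\mathrm{c}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dd}{\,\mathrm{d}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\DeclareMathOperator{\capa}{Cap}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spt}{spt}

\begin{document}

\title[Dvoretzky covering for general measures]
{A short proof of the Dvoretzky covering criterion for general measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

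\begin{abstract}
We give a short, self-contained proof of the theorem of Anttila and Myllyoja
which characterises, in terms of a capacity, the analytic sets covered by
random intervals whose centres have an arbitrary distribution on the real
line. The main step is to show that the law of the leftmost uncovered point
of a compact set has finite energy. We do this by examining one interval at a
time, which requires no discretisation, no weak limits, no uniformisation
theorem and no separate treatment of atoms.

The proof also gives two-sided bounds for the probability of not covering. In
addition, we show that the square summability condition in the criterion can
be omitted.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $\omega_1,\omega_2,\ldots$ be independent random points of $\R$ with a
common law $\mu$, realised as the coordinates of $\R^{\N}$ under
$\Prob=\mu^{\N}$. Given positive radii $\rrr=(r_n)_n$, write
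$B_n=B(\omega_n,r_n)$, where $B(x,r)=(x-r,x+r)$. The points which lie in
infinitely many of these intervals form the \emph{random covering set}
\[
  E_{\rrr}=\bigcap_{m=1}^{\infty}\bigcup_{n=m}^{\infty}B_n .
\]
The \emph{Dvoretzky covering problem} is to decide which sets $A$ satisfy
$A\subset E_{\rrr}$ almost surely. Anttila and Myllyoja \cite{AM} recently
solved it for every $\mu$ and every analytic set $A\subset\R$. The purpose of
this article is to give a much shorter proof of their theorem.

\subsection{Uniformly distributed centres}
Dvoretzky \cite{Dvoretzky} posed the problem for uniformly distributed arcs on
the circle, and showed that the circle may fail to be covered even though each
of its points is covered almost surely. Billard \cite{Billard} obtained a
necessary condition for covering by a second moment argument. Shepp
\cite{Shepp} proved that arcs of non-increasing lengths $\ell_n$ cover the
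circle almost surely exactly when
$\sum_n n^{-2}\exp(\ell_1+\dots+\ell_n)=\infty$, and Kahane \cite{Kahane1990}
identified the compact sets which are covered as those of zero capacity for an
explicit kernel. For uniformly distributed balls in higher dimensions, a
criterion for covering the whole torus is given in a recent preprint of Zhou
\cite{Zhou}.

\subsection{Centres with a general distribution}
Centres with a non-uniform density were considered by Fan and Karagulyan
\cite{FK} and by Hirayama and Karagulyan \cite{HK}. For arbitrary measures,
the only earlier proof of a covering criterion known to us is the one in
\cite{AM}. Its difficult half runs as follows. A weak compactness argument
shows that, on a compact set of zero capacity, the truncated potentials of
every measure $\nu$ diverge in $\nu$-measure. A correlation inequality and a
dyadic approximation then produce a deterministic set of full $\nu$-measure
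which is almost surely covered. Finally, the Jankov--von Neumann theorem is
used to select an uncovered point measurably, and taking $\nu$ to be its law
gives a contradiction. Points affected by the atoms of $\mu$ have to be
removed beforehand.

We take the \emph{leftmost} uncovered point, and bound the energy of its law
directly. A single lemma, Lemma~\ref{lemma:potential}, then replaces all of
these steps.

\section{Main Results}\label{sec:main}

Let $\PP(\R)$ be the set of Borel probability measures on $\R$, and let
$\PPC(A)$ consist of those whose support is a compact subset of $A$. For
$x,y\in\R$, put
\begin{align*}
  a_n(x)&=\mu(B(x,r_n))=\Prob(x\in B_n),\\
  a_n(x,y)&=\mu(B(x,r_n)\cap B(y,r_n))=\Prob(x\in B_n,\,y\in B_n).
\end{align*}
Since the intervals are open, these functions are lower semicontinuous by
Fatou's lemma. Following \cite{AM}, define the \emph{energy} and the
\emph{capacity} by
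\[
  I_{\mu,\rrr}(\nu)=\iint\exp\Big(\sum_{n=1}^{\infty}a_n(x,y)\Big)
  \dd\nu(x)\dd\nu(y),
  \qquad
  \capa_{\mu,\rrr}(A)=\sup_{\nu\in\PPC(A)}\frac{1}{I_{\mu,\rrr}(\nu)},
\]
with $1/\infty=\sup\emptyset=0$, and let
\[
  X_{\mu,\rrr}=\Big\{x\in\R\colon\sum_{n=1}^{\infty}a_n(x)^2<\infty\Big\}.
\]
The result we prove is \cite[Theorem~2.1]{AM}.\footnote{The displayed
definition of $X_{\mu,\rrr}$ in \cite{AM} takes $x\in\spt\mu$, which makes no
difference when $A\subset\spt\mu$. For general $A$, the points outside
$\spt\mu$ must be included, as they are in the discussion following the
theorem there.}

\begin{theorem}[Anttila--Myllyoja]\label{thm:main}
Suppose that $\mu\in\PP(\R)$, that $r_1\geq r_2\geq\dots>0$ with $r_n\to0$,
and that $A\subset\R$ is analytic. Then $A\subset E_{\rrr}$ almost surely if
and only if
\[
  \capa_{\mu,\rrr}(A\cap X_{\mu,\rrr})=0 .
\]
If this capacity is positive, then $A\not\subset E_{\rrr}$ almost surely.
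\end{theorem}

From now on, $\mu$ and $\rrr$ are fixed as in the theorem, and we write $I$
and $\capa$ without subscripts. For $m\in\N$, consider the closed sets
\[
  G_m=\R\setminus\bigcup_{n=m}^{\infty}B_n
  \qquad\text{and}\qquad
  X_m=\Big\{x\in\R\colon\sum_{n=m}^{\infty}a_n(x)^2\leq\frac1{16}\Big\}.
\]
The random sets $G_m$ increase to $\R\setminus E_{\rrr}$, and the
deterministic sets $X_m$ increase to $X_{\mu,\rrr}$. We deduce
Theorem~\ref{thm:main} from the following quantitative statement.

\begin{theorem}\label{thm:compact}
For every $m\in\N$ and every compact set $C\subset X_m$,
\[
  \tfrac12\capa(C)\leq\Prob(C\cap G_m\neq\emptyset)\leq 2e^m\capa(C).
\]
\end{theorem}

Several of the ideas in the proof come from earlier work. The lower bound is
Billard's second moment argument. Looking at the first uncovered point is a
classical device in random covering, see
\cite{Shepp,Janson,Kahane1985,Kahane1990}. Our use of its law as a test
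measure is modelled on the work of Benjamini, Pemantle and Peres \cite{BPP}
on hitting probabilities of Markov chains and percolation on trees. There the
potential of the hitting distribution is computed from the Markov property,
which is not available here. Our contribution is the substitute given in
Lemma~\ref{lemma:potential}, where the factors of a product are exchanged one
at a time, in the manner of Lindeberg's replacement method. The geometric fact
behind it, that an interval missing a point lies on one side of that point,
also underlies \cite[Lemma~3.5]{AM} and its predecessor in \cite{Kahane1985}.

We also record a complement, which is not needed for Theorem~\ref{thm:main}
but simplifies its statement: the condition for covering is equivalent to
$\capa(A)=0$.

\begin{proposition}\label{prop:redundant}
If $\nu\in\PP(\R)$ and $I(\nu)<\infty$, then $\nu(X_{\mu,\rrr})=1$.
Consequently, $\capa(A\cap X_{\mu,\rrr})=\capa(A)$ for every $A\subset\R$.
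\end{proposition}

\subsection{Structure of the article}
Theorem~\ref{thm:compact} is proved in Section~\ref{sec:compact},
Theorem~\ref{thm:main} in Section~\ref{sec:proofmain}, and
Proposition~\ref{prop:redundant} in Section~\ref{sec:energy}. No earlier
result on random coverings or capacities is assumed.

\section{Proof of Theorem \ref{thm:compact}}\label{sec:compact}

Fix $m$ and a non-empty compact set $C\subset X_m$. For $k\geq m$ and
$x,y\in C$, define the symmetric kernel
\[
  H_k(x,y)=\prod_{n=m}^{k}
  \frac{\Prob(x\notin B_n,\,y\notin B_n)}
       {\Prob(x\notin B_n)\,\Prob(y\notin B_n)} .
\]
We begin with the usual comparison between $H_k$ and the kernel of the energy.
Write $a=a_n(x)$, $b=a_n(y)$ and $u=a+b-a_n(x,y)$, so that $a,b\leq\frac14$
and $0\leq u\leq a+b\leq\frac12$. The $n$th factor of $H_k$ is
$(1-u)/((1-a)(1-b))$. As $-t-t^2\leq\log(1-t)\leq-t$ on $[0,\frac12]$, its
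logarithm lies between $a_n(x,y)-u^2$ and $a_n(x,y)+a^2+b^2$. Since
$u^2\leq2(a^2+b^2)$ and $x,y\in X_m$, summing over $n$ gives
\begin{equation}\label{eq:kernel}
  \Big|\log H_k(x,y)-\sum_{n=m}^{k}a_n(x,y)\Big|\leq\frac14 .
\end{equation}

Next, let
\[
  \tau=\min(C\cap G_m)
\]
be the leftmost uncovered point of $C$, with $\min\emptyset=\infty$. For any
compact set $K$, the event $\{K\cap G_m=\emptyset\}$ is open in $\R^{\N}$,
because a finite subcover of $K$ remains a cover when its centres are moved
slightly. Taking $K=C\cap(-\infty,t]$ shows that $\tau$ is Borel measurable.
Thus $\sigma(\cdot)=\Prob(\tau\in\cdot\,)$ defines a Borel measure on $C$,
with total mass $\sigma(C)=\Prob(C\cap G_m\neq\emptyset)$.

\begin{lemma}\label{lemma:potential}
For every $y\in C$ and $k\geq m$,
\[
  \int_{\{x\leq y\}}H_k(x,y)\dd\sigma(x)\leq1 .
\]
\end{lemma}

\begin{proof}
For $x\in C$ and $n\geq m$, let $q_n(x)=\Prob(y\notin B_n\mid x\notin B_n)$.
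This is a deterministic Borel function of $x$ with values in $[0,1]$. For
$m\leq n\leq k+1$, put
\[
  S_n=\int_{\{\tau\leq y\}}\;\prod_{j=m}^{n-1}\chi_{\{y\notin B_j\}}
  \prod_{j=n}^{k}q_j(\tau)\dd\Prob .
\]
With $p=\prod_{j=m}^k\Prob(y\notin B_j)>0$, we have
\[
  S_m=p\int_{\{x\leq y\}}H_k(x,y)\dd\sigma(x)
  \qquad\text{and}\qquad
  S_{k+1}\leq p .
\]
It therefore suffices to prove that $S_n\leq S_{n+1}$ for $m\leq n\leq k$. In
other words, we show that exchanging the factor $q_n(\tau)$ for
$\chi_{\{y\notin B_n\}}$ cannot decrease the integral.

By Fubini's theorem, we may fix all the centres except $\omega_n$ and
integrate over $\omega_n$ alone. This fixes the point
\[
  z=\min\Big(C\setminus\bigcup_{j\geq m,\ j\neq n}B_j\Big),
\]
and $z\leq\tau$. If $z>y$, both integrals vanish. If $z\leq y$, we split the
domain $\{\tau\leq y\}$ into two parts.
\begin{itemize}
\item On $\{z\notin B_n\}$ we have $\tau=z$, so all the factors common to the
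two integrands are constant. The remaining factors, $q_n(z)$ and
$\chi_{\{y\notin B_n\}}$, have the same integral over this event, namely
$\Prob(z\notin B_n,\,y\notin B_n)$.
\item On $\{z\in B_n,\ \tau\leq y\}$, the interval $B_n$ contains $z$ but not
$\tau$, where $z\leq\tau\leq y$. Hence it does not contain $y$, and
$q_n(\tau)\leq1=\chi_{\{y\notin B_n\}}$.
\end{itemize}
Adding the two contributions gives $S_n\leq S_{n+1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:compact}]
By the symmetry of $H_k$ and Lemma~\ref{lemma:potential},
\[
  \iint H_k\dd\sigma\dd\sigma
  \leq2\int\!\!\int_{\{x\leq y\}}H_k(x,y)\dd\sigma(x)\dd\sigma(y)
  \leq2\sigma(C).
\]
Using \eqref{eq:kernel}, and $a_n(x,y)\leq1$ for $n<m$, we get
$\exp(\sum_{n=1}^ka_n(x,y))\leq e^mH_k(x,y)$. Hence
$I(\sigma)\leq2e^m\sigma(C)$ by monotone convergence. If $\sigma(C)>0$, then
$\sigma/\sigma(C)\in\PPC(C)$ has energy at most $2e^m/\sigma(C)$. In every
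case $\sigma(C)\leq2e^m\capa(C)$, which is the upper bound.

For the lower bound, take $\nu\in\PPC(C)$ and let
\[
  M_k=\int\prod_{n=m}^k\frac{\chi_{\{x\notin B_n\}}}{\Prob(x\notin B_n)}
  \dd\nu(x).
\]
By Fubini's theorem, independence and \eqref{eq:kernel}, we have $\E(M_k)=1$
and $\E(M_k^2)=\iint H_k\dd\nu\dd\nu\leq2I(\nu)$. The Cauchy--Schwarz
inequality gives
\[
  \Prob\Big(C\not\subset\bigcup_{n=m}^kB_n\Big)\geq\Prob(M_k>0)
  \geq\frac{\E(M_k)^2}{\E(M_k^2)}\geq\frac1{2I(\nu)} .
\]
Since $C$ is compact, the events on the left decrease to
$\{C\cap G_m\neq\emptyset\}$. It remains to let $k\to\infty$ and take the
supremum over $\nu$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proofmain}

Two reductions lead from Theorem~\ref{thm:main} to Theorem~\ref{thm:compact}.
The first disposes of the points outside $X_{\mu,\rrr}$. Like
\cite[Proposition~4.2]{AM}, it rests on a union bound. We use the quantiles of
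$\mu$ in place of packings, so that atoms need no attention.

\begin{lemma}\label{lemma:heavy}
Almost surely, $\R\setminus X_{\mu,\rrr}\subset E_{\rrr}$.
\end{lemma}

\begin{proof}
The quantile function $Q(u)=\inf\{t\colon\mu((-\infty,t])\geq u\}$ is
non-decreasing and maps Lebesgue measure on $(0,1)$ to $\mu$. Let
$N_n=\lceil n^{2/3}\rceil$, and for $1\leq i\leq N_n$ let $J_{n,i}$ be the
convex hull of $Q\big((\frac{i-1}{N_n},\frac{i}{N_n})\big)$. Then
$\mu(J_{n,i})\geq1/N_n$.

The set $Q^{-1}(B(x,r_n))$ is an interval of length $a_n(x)$, so it contains
one of the intervals $(\frac{i-1}{N_n},\frac{i}{N_n})$ whenever
$a_n(x)\geq2/N_n$. As $\sum_nN_n^{-2}<\infty$, it follows that
\begin{equation}\label{eq:net}
  x\notin X_{\mu,\rrr}\quad\Longrightarrow\quad
  \text{for infinitely many $n$, some $J_{n,i}$ is contained in $B(x,r_n)$.}
\end{equation}

For a given $n$, the probability that some $J_{n,i}$ contains none of the
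centres $\omega_j$ with $n/2<j\leq n$ is at most
$N_n(1-1/N_n)^{n/2}\leq N_ne^{-n/(2N_n)}$, which is summable. By the
Borel--Cantelli lemma, almost surely, for all large $n$ every $J_{n,i}$
contains such a centre. If $\omega_j\in J_{n,i}\subset B(x,r_n)$ and
$j\leq n$, then $|x-\omega_j|<r_n\leq r_j$, that is, $x\in B_j$. By
\eqref{eq:net}, every $x\notin X_{\mu,\rrr}$ therefore lies in $B_j$ for
arbitrarily large $j$.
\end{proof}

The second reduction passes from analytic sets to compact ones. It is an
instance of Choquet's capacitability theorem, see
\cite[Theorem~30.13]{Kechris}, and we include the standard argument. Here
$\Prob^*$ denotes outer probability.

\begin{lemma}\label{lemma:choquet}
If $A\subset\R$ is analytic and $\Prob^*(A\cap G_m\neq\emptyset)>0$, then
$\Prob(C\cap G_m\neq\emptyset)>0$ for some compact set $C\subset A$.
\end{lemma}

\begin{proof}
Write $A=g(\N^{\N})$ with $g$ continuous, and fix
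$0<\delta<\Prob^*(A\cap G_m\neq\emptyset)$. Outer probability is continuous
along increasing unions, so we can choose $b_1,b_2,\ldots\in\N$ successively
such that the sets $\Sigma_j=\{s\in\N^{\N}\colon s_i\leq b_i\text{ for all
}i\leq j\}$ satisfy $\Prob^*(g(\Sigma_j)\cap G_m\neq\emptyset)>\delta$. The
set $\Sigma=\bigcap_j\Sigma_j$ is compact, and we take $C=g(\Sigma)$.

The events $\{\overline{g(\Sigma_j)}\cap G_m\neq\emptyset\}$ decrease, and
they are Borel because closed subsets of $\R$ are $\sigma$-compact. Thus they
all occur with probability at least $\delta$. When they do, pick
$s^{(j)}\in\Sigma_j$ with $\dist(g(s^{(j)}),G_m)<1/j$. By a diagonal argument,
a subsequence converges to some $s\in\Sigma$. Since $G_m$ is closed,
$g(s)\in C\cap G_m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose that $\capa(A\cap X_{\mu,\rrr})=0$. For each $m$, every compact subset
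of $A\cap X_m$ has zero capacity, so it almost surely misses $G_m$ by
Theorem~\ref{thm:compact}. By Lemma~\ref{lemma:choquet}, the analytic set
$A\cap X_m$ itself almost surely misses $G_m$. As both $X_m$ and $G_m$
increase with $m$, we obtain
\[
  (A\cap X_{\mu,\rrr})\setminus E_{\rrr}
  =\bigcup_{m=1}^{\infty}(A\cap X_m\cap G_m)=\emptyset
\]
almost surely. The rest of $A$ is covered by Lemma~\ref{lemma:heavy}.

Suppose instead that some $\nu\in\PPC(A\cap X_{\mu,\rrr})$ has finite energy.
Choose $m$ with $\nu(X_m)>0$. The normalised restriction of $\nu$ to the
compact set $C=X_m\cap\spt\nu\subset A$ also has finite energy, so
$\Prob(C\cap G_m\neq\emptyset)>0$ by Theorem~\ref{thm:compact}. The event
$\{C\not\subset E_{\rrr}\}$ equals
$\bigcup_{j\geq l}\{C\cap G_j\neq\emptyset\}$ for every $l$, so it is a tail
event of positive probability. By Kolmogorov's zero-one law,
$A\not\subset E_{\rrr}$ almost surely.
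\end{proof}

\section{Measures of finite energy}\label{sec:energy}

The intervals $J_{n,i}$ from the proof of Lemma~\ref{lemma:heavy} also show
why $X_{\mu,\rrr}$ can be left out of the criterion.

\begin{proof}[Proof of Proposition \ref{prop:redundant}]
Let $D_{n,i}=\{x\in\R\colon J_{n,i}\subset B(x,r_n)\}$, which is an interval,
possibly empty. If $x,y\in D_{n,i}$ and $j\leq n$, then
$a_j(x,y)\geq\mu(J_{n,i})\geq1/N_n$. Hence
$\nu(D_{n,i})^2e^{n/N_n}\leq I(\nu)$, and so
\[
  \sum_{n=1}^{\infty}\sum_{i=1}^{N_n}\nu(D_{n,i})
  \leq I(\nu)^{1/2}\sum_{n=1}^{\infty}N_ne^{-n/(2N_n)}<\infty .
\]
By \eqref{eq:net}, each point outside $X_{\mu,\rrr}$ belongs to $D_{n,i}$ for
infinitely many pairs $(n,i)$. The Borel--Cantelli lemma gives
$\nu(X_{\mu,\rrr})=1$.

If moreover $\nu\in\PPC(A)$, then for large $m$ the normalised restriction of
$\nu$ to $X_m$ belongs to $\PPC(A\cap X_{\mu,\rrr})$ and has energy at most
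$I(\nu)/\nu(X_m)^2$. Since $\nu(X_m)\to1$, this proves
$\capa(A\cap X_{\mu,\rrr})\geq\capa(A)$. The reverse inequality is immediate
from the definition.
\end{proof}

\end{document}
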